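\documentclass[11pt]{article}
\usepackage{amssymb}
\def\ra{\rightarrow}
\def\bd{\noindent\bf}
\def\tg{\mathrm{tg}}
\def\Arg{\mathrm{Arg}}
\def\col{\mathrm{col}}
\def\beginex#1{\trivlist \item[\hskip \labelsep{\bf #1}]}
\def\endex{\endtrivlist}

\newtheorem{Def}{Definition}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Thm}{Theorem}

\begin{document}
\title{\Large\bf Finite Generation of Simple Types is Decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsection*{Abstract}

{\it A simple type is {\em finitely generated} if all its closed terms are
obtained, up to $\beta\eta$-conversion, by applying to one another the members
of a finite set of closed terms. Statman asked which types have this property,
and Joly gave the answer for types built from a single atom. We give the answer
for any number of atoms. A type is finitely generated exactly when its
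$\lambda$-definability problem is decidable, and exactly when none of its
inhabitants contains a certain pattern of four nodes. This property is
PSPACE-complete in general, and is recognized by a finite tree automaton when
the set of atoms is fixed.}

\section*{Introduction}

The {\em finite generation} problem asks, for a simple type $T$, whether
finitely many closed terms suffice to produce all the closed terms of type $T$
by application. The {\em definability} problem at $T$ asks, for an element of
type $T$ in a finite full model, whether some closed term denotes it.

Both problems measure how far the terms of a type are from ordinary trees.
Church numerals are generated by zero and successor, so their denotations in a
finite model can be listed by saturation. For types that describe a syntax with
binders this method may fail, and with it the emptiness test for the regular
languages of $\lambda$-terms of \cite{Salvati,MorNgu}.

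Definability is undecidable when the type is part of the input \cite{Loader},
and also at the fixed type $(((o \ra o) \ra o) \ra o) \ra o \ra o$
\cite{Joly03,Joly05}. In \cite{Joly01} Joly answered Statman's question on
finite generation for the calculus with one atom $o$. He showed that a type is
finitely generated if and only if its closed normal terms can be written with a
bounded number of variable names. The inhabited types of this kind are those
whose arguments all have the form $o \ra \cdots \ra o$, and those whose
arguments are each $o$, $o \ra o$ or $(o \ra \cdots \ra o) \ra o$. Over one
atom, the fact that definability is decidable exactly at the finitely generated
types is also due to Joly (see \cite{BDS}). To our knowledge, neither
classification was known for several atoms. It does not follow from the case of
one atom, since identifying the atoms of a finitely generated type may destroy
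the property.

In this paper we settle both questions for arbitrary simple types. The main idea
is that, in a finitely generated type, the number of free variables of a subterm
is bounded by an integer computable from the type. When this bound is exceeded,
the term contains two parts that can be repeated independently. The first one
introduces a variable and the second one uses it. Repeating the first part
creates as many memory cells as we wish, and repeating the second one runs a
computation on these cells, which makes definability undecidable. The presence
of the two parts can be tested in polynomial space, and this is optimal. For a
fixed set of atoms it can be tested by a finite automaton reading the type,
which plays the role of Joly's list.

\section{Terms and Skeletons}

\subsection{Types and Terms}

\begin{Def} (Type)

{\em Types} are built with $\ra$ from an infinite set of {\em atoms}. Each type
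is written in one way as $C = C_1 \ra \cdots \ra C_p \ra c$ with $c$ an atom.
The types $C_i$ are the {\em arguments} of $C$, their set is $\Arg(C)$, and
$c = \tg(C)$ is the {\em target} of $C$. The {\em size} of a type is its number
of occurrences of atoms and arrows.
\end{Def}

We use the simply typed $\lambda$-calculus without constants. Variables carry
their types, terms are taken up to renaming of bound variables, and distinct
binders bind distinct variables. Each term is $\beta\eta$-convertible to a
unique {\em long normal} term \cite{BDS}.

\begin{Def} (Body, Node)

A long normal term of type $C_1 \ra \cdots \ra C_p \ra c$ has the form
$\lambda y_1 \ldots y_p . t$. Here $t$, its {\em body}, is a term
$(x~u_1~\ldots~u_q)$ of type $c$, where $x$ is a variable, the {\em head}, and
the $u_i$ are long normal. We view the term as a tree. Its root is $t$, and the
sons of $t$ are the bodies of $u_1, \ldots, u_q$. The variables
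$y_1, \ldots, y_p$ are said to be {\em bound at} the node $t$, and similarly at
the other nodes.

We write $\alpha \leq \beta$ when the node $\alpha$ lies on the path from the
root to the node $\beta$. The variables {\em in scope} at $\beta$ are those bound
at a node $\alpha \leq \beta$. The {\em type} of a node is the atomic type of the
corresponding body.
\end{Def}

\begin{Def} (Inhabitant, Size, Width)

An {\em inhabitant} of $T$ is a closed long normal term of type $T$. Its
{\em size} is its number of nodes. Its {\em width} is the largest number of free
variables of one of the bodies it contains.
\end{Def}

All the variables of an inhabitant of $T$ have types that are subtypes of $T$.
So if $T$ has size $n$, these variables have at most $n$ different types. Also,
each node has fewer than $n$ sons, and fewer than $n$ variables are bound at it.

\subsection{Skeletons}

\begin{Def} (State, Skeleton)

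A {\em state} is a pair $s = (\Gamma,a)$ of a finite set of types and an atom.
A {\em skeleton} of $s$ is a finite tree, defined inductively. Its root has
state $s$ and is labeled with a type $C_1 \ra \cdots \ra C_p \ra a$ of $\Gamma$.
It has $p$ sons, and the $i$-th one is the root of a skeleton of the state
$(\Gamma \cup \Arg(C_i), \tg(C_i))$. The list of the arguments of $C_i$ is the
list of the types {\em bound at} this son.

The {\em initial state} of a type $T$ is $s_T = (\Arg(T),\tg(T))$.
\end{Def}

Labeling each node of an inhabitant of $T$ with the type of its head gives a
skeleton of $s_T$. Conversely, take a skeleton of $s_T$. Introduce a variable for
each argument of $T$ and for each entry of each list of bound types. Then choose,
at each node, a variable in scope whose type is the label of the node. Such a
variable always exists, and every choice gives an inhabitant of $T$.

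\begin{Def} (Segment)

A {\em segment} $S$ from $s$ to $s'$ is defined like a skeleton of $s$, except
that one leaf, the {\em hole}, has no label and has state $s'$. It is
{\em trivial} if the root is the hole. Its {\em spine} consists of the nodes on
the path to the hole, the root excluded and the hole included. We write
$\Delta(S)$ for the set of the types bound at a node of the spine, and $|S|$ for
the number of labeled nodes. If $S'$ is a skeleton of $s'$ or a segment from
$s'$, then $SS'$ is obtained by putting $S'$ in the hole of $S$.
\end{Def}

\begin{Prop} \label{weak}
A segment $S$ from $(\Gamma,a)$ ends in a state of the form
$(\Gamma \cup \Delta(S),b)$. If $\Gamma \subseteq \Gamma'$, then $S$ is also a
segment from $(\Gamma',a)$ to $(\Gamma' \cup \Delta(S),b)$.

{\bd Proof} The set of types at a node is the set at the root together with the
types bound along the path. The only condition on this set is that it contains
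the label of the node, and this remains true when the set is enlarged.
\end{Prop}

\section{Finite Generation and Definability}

\begin{Def} (Finitely Generated Type)

A type $T$ is {\em finitely generated} if there is a finite set of closed terms,
of any types, such that every inhabitant of $T$ is $\beta\eta$-convertible to a
term built from them by application alone.
\end{Def}

\begin{Def} (Definability Problem)

A {\em finite model} assigns a finite nonempty set $D_a$ to each atom $a$ under
consideration, and takes for $D_{C \ra C'}$ the set of all the functions from
$D_C$ to $D_{C'}$. Terms have their usual denotations, which are invariant under
$\beta\eta$-conversion. The {\em definability problem at} $T$ takes as input the
sets $D_a$, for the atoms $a$ of $T$, and an element of $D_T$. It asks whether
this element is the denotation of an inhabitant of $T$.
\end{Def}

The next two propositions follow Joly's arguments for one atom. We include them
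to show that the number of atoms plays no part.

\begin{Prop} \label{dec}
If $T$ is finitely generated, then the definability problem at $T$ is decidable.

{\bd Proof} Fix a finite set of generators and interpret the atoms that do not
occur in $T$ by singletons. This choice does not affect the denotations of the
inhabitants of $T$. A term built from the generators by application has a type
that is a subtype of the type of a generator. So the denotations of these terms
lie in a finite set, and we compute them by closing the denotations of the
generators under application. Those of type $T$ are exactly the denotations of
the inhabitants of $T$.
\end{Prop}

\begin{Prop} \label{gen}
If the inhabitants of $T$ have bounded width, then $T$ is finitely generated, and
the number of its inhabitants of size at most $m$ is $2^{O(m)}$.

{\bd Proof} Let $w$ bound the width. For each body $t$ in an inhabitant, fix a
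list $\bar y$ of its free variables and let $t^* = \lambda \bar y . t$. Write
$$t = (x~(\lambda \bar z_1 . t_1)~\ldots~(\lambda \bar z_p . t_p))$$
and let $\bar y_i$ be the list fixed for $t_i$. Its members belong to $\bar y$ or
to $\bar z_i$. Then $t^*$ is $\beta$-convertible to $(G~t_1^*~\ldots~t_p^*)$,
where $G$ is the closed term
$$G = \lambda f_1 \ldots f_p . \lambda \bar y .
(x~(\lambda \bar z_1 . (f_1~\bar y_1))~\ldots~(\lambda \bar z_p . (f_p~\bar y_p)))$$
Likewise, an inhabitant $\lambda \bar x . t$ is $\beta$-convertible to
$(G_0~t^*)$ with $G_0 = \lambda f . \lambda \bar x . (f~\bar y)$.

The lists $\bar y$ and $\bar y_i$ have length at most $w$, and the variables
other than $f$ and the $f_i$ have types that are subtypes of $T$. So only
finitely many terms $G$ and $G_0$ arise, and they generate $T$. An inhabitant of
size $m$ is convertible to a term made of $m+1$ occurrences of these generators.
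Distinct inhabitants are not convertible, and this gives the count.
\end{Prop}

\beginex{Example 1} The type
$$((a \ra a) \ra a) \ra (a \ra a \ra a) \ra a$$
describes the closed untyped $\lambda$-terms. Its inhabitants have unbounded
width, as one sees on the terms
$$\lambda l\, g . (l~\lambda z_1 . \ldots (l~\lambda z_N .
(g~z_1~(g~z_2~\ldots~(g~z_N~z_N)\ldots)))\ldots)$$
\endex

\beginex{Example 2} Let $p \geq 2$ and $j \geq 1$, and write $b^p \ra c$ for the
type with $p$ arguments $b$ and target $c$. Consider the type
$$((b_0 \ra a) \ra a) \ra (b_j \ra a) \ra (b_0^p \ra b_1) \ra \cdots \ra
(b_{j-1}^p \ra b_j) \ra a$$
An inhabitant binds an arbitrary positive number of variables of type $b_0$ along
a single path. It ends with a complete $p$-ary tree of depth $j$, whose leaves
are chosen among these variables. The width is thus bounded, and the type is
finitely generated. If all its atoms are identified, the resulting type is
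inhabited and is not on Joly's list.
\endex

\section{A Bound on the Width of Inhabitants}

In both examples a path may bind arbitrarily many variables. The difference is
that in the first one the part of the term that uses these variables can also be
repeated. We show that this is the only way for the width to be unbounded.

As in Ben-Yelles' method for counting inhabitants \cite{BenYelles}, the parts
that can be repeated lie between two nodes of the same atomic type on a path.
Here we need two such parts, linked by a variable.

\begin{Def} (Double Loop, Wide Type, Narrow Type)

A {\em double loop} in an inhabitant consists of four nodes
$\alpha_1 < \alpha_2 \leq \alpha_3 < \alpha_4$ and a variable $z$ such that\\
$\bullet$ $\alpha_1$ and $\alpha_2$ have the same type, and so have $\alpha_3$
and $\alpha_4$,\\
$\bullet$ $z$ is bound at a node $\beta$ with $\alpha_1 < \beta \leq \alpha_2$,\\
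$\bullet$ $z$ is the head of a node $\rho$ with $\alpha_3 \leq \rho$ and
$\alpha_4 \not\leq \rho$.

A type is {\em wide} if one of its inhabitants contains a double loop, and
{\em narrow} otherwise.
\end{Def}

\beginex{Example 1 (continued)} The inhabitant
$\lambda l\, g . (l~\lambda z . (g~z~z))$ contains a double loop. The node
$\alpha_1$ is the root, $\alpha_2 = \alpha_3$ is $(g~z~z)$, and $\rho$ and
$\alpha_4$ are the two sons of this node.
\endex

\begin{Lem} (Key Lemma) \label{key}
Let $T$ be a narrow type of size $n$ with $k$ distinct atoms. Every inhabitant of
$T$ has width at most $n^{k+1}$.

{\bd Proof} An atom has no inhabitant, so we may assume $n \geq 2$. Suppose that
a node $\alpha$ of an inhabitant has more than $n^{k+1}$ free variables. More
than $n^k$ of them have the same type $B$.

(1) These variables are bound at nodes $\beta \leq \alpha$, at most $n$ at each
node. Since $n^k \geq nk$, more than $k$ nodes $\beta \leq \alpha$ bind a
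variable of type $B$. Two of these nodes, $\alpha_1 < \alpha_2$, have the same
type. Let $z$ be a variable of type $B$ bound at $\alpha_2$.

(2) For a node $\beta$, let $c(\beta)$ be the number of nodes
$\gamma \geq \beta$ whose head has type $B$. We have $c(\alpha) > n^k$. Follow a
path from $\alpha$ to a leaf, going at each node $\beta$ to a son $\beta'$ for
which $c(\beta')$ is largest. Then
$$c(\beta') \leq c(\beta) \leq 1 + (n-1)\,c(\beta') \leq n \max(1,c(\beta'))$$
Call $\beta$ a {\em drop} if $c(\beta) > c(\beta')$. The number
$\max(1,c(\beta))$ is $1$ at the leaf. It changes only at drops, and each time by
a factor at most $n$. So there are more than $k$ drops, and two of them,
$\alpha_3 < \alpha_4$, have the same type. As $\alpha_3$ is a drop,
$c(\alpha_3) > c(\alpha_4)$. Hence some node $\rho$ with $\alpha_3 \leq \rho$ and
$\alpha_4 \not\leq \rho$ has a head of type $B$.

(3) We have $\alpha_2 \leq \alpha \leq \alpha_3 \leq \rho$, so $z$ is in scope at
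$\rho$. Replacing the head of $\rho$ by $z$ gives an inhabitant with a double
loop. This contradicts the narrowness of $T$.
\end{Lem}

\beginex{Example 2 (continued)} This type is narrow. Indeed, two distinct nodes
of the same type on a path have type $a$. All the nodes between them have a
single son, and their head is the first variable of the inhabitant, so no node
can serve as $\rho$. The type has $j+2$ atoms, size $O(pj)$, and inhabitants of
width at least $p^j$. So the exponent in the key lemma has to grow linearly with
the number of atoms.
\endex

\section{Wide Types}

In this section $T$ is a fixed wide type. We first extract from it a family of
inhabitants indexed by pairs $(N,w)$, where $N$ is an integer and $w$ a word over
$\{1,\ldots,N\}$. Then we show that a finite model can test regular properties of
the colorings of these pairs. This is enough to check a computation.

\subsection{A Family of Inhabitants}

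\begin{Prop} \label{pieces}
There are a type $B$, two states $s_1 = (\Gamma_1,a)$ and $s_2$, nontrivial
segments $P$ from $s_T$ to $s_1$, $L$ from $s_1$ to $s_1$, $M$ from $s_1$ to
$s_2$ and $U$ from $s_2$ to $s_2$, and a skeleton $F$ of $s_2$, such that
$B \in \Gamma_1$, $B \in \Delta(L)$, and some node of $U$ is labeled with $B$.

{\bd Proof} Take an inhabitant with a double loop, and let $B$ be the type of its
variable $z$. Cut the skeleton at $\alpha_1, \ldots, \alpha_4$, so that it is
written $P_0 L M_0 U F$. The segments $L$ and $U$ are nontrivial,
$B \in \Delta(L)$, and $\rho$ is a node of $U$ labeled with $B$.

Let $s_1 = (\Gamma_1,a)$ be the state of $\alpha_2$ and $s_2$ that of $\alpha_4$.
The set $\Gamma_1$ contains $\Delta(L)$ and the set of types at $\alpha_1$, and
$\alpha_1$ has type $a$. So by proposition \ref{weak}, $L$ is a segment from
$s_1$ to $s_1$. In the same way $U$ is a segment from $s_2$ to $s_2$. We take
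$P = P_0 L$ and $M = M_0 U$.
\end{Prop}

We fix these five {\em pieces}. We also fix one entry equal to $B$ in the list of
the types bound at a node of the spine of $L$, the {\em marked binder}, and one
node of $U$ labeled with $B$, the {\em marked node}.

\begin{Def} (Principal Variable)

A variable of an inhabitant is {\em principal} if no variable of the same type is
bound before it, either at an earlier node of its path or earlier in the same
list.
\end{Def}

At each node, exactly one principal variable of each available type is in scope.

\begin{Def} (The Terms $t(N,w)$)

Let $N \geq 0$ and let $w = j_1 \ldots j_r$ be a word over $\{1,\ldots,N\}$. The
inhabitant $t(N,w)$ has skeleton $P L^N M U^r F$. Let $z_i$ be the variable
introduced by the marked binder of the $i$-th copy of $L$. The head of the marked
node of the $i$-th copy of $U$ is $z_{j_i}$. All the other heads are principal.
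\end{Def}

This is well defined, because the marked binder is on the spine of $L$, so that
$z_1, \ldots, z_N$ are in scope in every copy of $U$.

\begin{Prop} \label{inj}
The term $t(N,w)$ determines the pair $(N,w)$.

{\bd Proof} As $B \in \Gamma_1$, no $z_i$ is principal. So $r$ is the number of
nodes whose head is not principal. The size of the term is
$|P| + N|L| + |M| + r|U| + |F|$ and $|L| \geq 1$, which determines $N$. The
places of the marked binders and of the marked nodes are then known, and we read
$w$ from the heads of the marked nodes.
\end{Prop}

\begin{Prop} \label{count}
The number of inhabitants of $T$ of size at most $m$ is not $2^{O(m)}$.

{\bd Proof} The terms $t(N,w)$ with $w$ of length $N$ are $N^N$ distinct
inhabitants of size $O(N)$.
\end{Prop}

\subsection{Automata and Finite Models}

\begin{Def} (Coloring Automaton)

A {\em coloring automaton} for $T$ has a finite set $Q$ of {\em modes}, a finite
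set of {\em colors}, and a set of {\em transitions}
$$(q,C,\gamma) \Rightarrow (\bar\gamma_1,q_1), \ldots, (\bar\gamma_p,q_p)$$
Here $C = C_1 \ra \cdots \ra C_p \ra c$ is a subtype of $T$, $q$ and the $q_i$
are modes, $\gamma$ is a color, and $\bar\gamma_i$ is a list with one color for
each argument of $C_i$.

Let $\kappa$ be a coloring of the variables in scope. A body
$(x~(\lambda \bar y_1 . t_1)~\ldots~(\lambda \bar y_p . t_p))$ is {\em accepted}
from $q$ under $\kappa$ if there is such a transition in which $C$ is the type of
$x$, $\gamma = \kappa(x)$, and each $t_i$ is accepted from $q_i$ under $\kappa$
extended by giving the colors $\bar\gamma_i$ to $\bar y_i$.

The automaton also has a set of {\em initial pairs} $(\bar\gamma,q)$. It accepts
the inhabitant $\lambda \bar x . t$ if, for some initial pair, $t$ is accepted
from $q$ when $\bar x$ has the colors $\bar\gamma$.
\end{Def}

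The following proposition is an instance of the well known correspondence between
intersection types and finite models \cite{Salvati,SMGB}.

\begin{Prop} \label{model}
From two coloring automata ${\cal A}_1$ and ${\cal A}_2$ for $T$ one can compute
a finite model, with the same set for all the atoms, and two sets
$X_1, X_2 \subseteq D_T$ such that ${\cal A}_i$ accepts an inhabitant if and only
if its denotation belongs to $X_i$.

{\bd Proof} Put the two automata side by side, with disjoint sets of modes, and
let $Q$ be the set of all the modes. Interpret each atom by the set of the
subsets of $Q$. For a subtype $C = C_1 \ra \cdots \ra C_p \ra c$ of $T$ and a
color $\gamma$, we define $e(C,\gamma) \in D_C$ by induction on $C$. If $C'$ has
arguments $C'_1, \ldots, C'_h$, $\varphi \in D_{C'}$ and
$\bar\gamma = \gamma_1, \ldots, \gamma_h$, write $\varphi[\bar\gamma]$ for
$\varphi(e(C'_1,\gamma_1)) \cdots (e(C'_h,\gamma_h))$. Then
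$e(C,\gamma)(\varphi_1)\cdots(\varphi_p)$ is the set of the modes $q$ that have a
transition
$(q,C,\gamma) \Rightarrow (\bar\gamma_1,q_1), \ldots, (\bar\gamma_p,q_p)$ with
$q_i \in \varphi_i[\bar\gamma_i]$ for all $i$.

Given a coloring $\kappa$, interpret each variable $x$ of type $C$ by
$e(C,\kappa(x))$. By induction on a body, its denotation is the set of the modes
from which it is accepted under $\kappa$. Indeed, the definition of $e$ is the
inductive clause of acceptance. So we take for $X_i$ the set of the
$\varphi \in D_T$ such that $q \in \varphi[\bar\gamma]$ for some initial pair
$(\bar\gamma,q)$ of ${\cal A}_i$.
\end{Prop}

\begin{Prop} \label{regular}
Let $\Sigma$ be a finite alphabet and let $E \subseteq \Sigma^* \# \Sigma^*$ be
given by a finite word automaton. One can compute a coloring automaton that
accepts exactly the inhabitants $t(N,j_1 \ldots j_r)$ for which there is a map
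$c : \{1,\ldots,N\} \ra \Sigma$ with
$$c(1) \ldots c(N)\, \# \, c(j_1) \ldots c(j_r) \in E$$

{\bd Proof} The colors are the letters of $\Sigma$ and two new colors $\oplus$
and $\ominus$. A {\em block} is one of the following:\\
$\bullet$ the piece $P$ with an initial state of the word automaton,\\
$\bullet$ the piece $L$ or $U$ with a transition of the word automaton reading a
letter of $\Sigma$, called the letter of the block,\\
$\bullet$ the piece $M$ with a transition reading $\#$,\\
$\bullet$ the piece $F$ with a final state.\\
A block {\em may follow} another if their pieces can be consecutive in a word of
$P L^* M U^* F$ and the states of the word automaton match.

A mode is a pair $(b,\nu)$ of a block and a labeled node of its piece. A
transition from $(b,\nu)$ is described as follows.\\
$\bullet$ The type of the head must be the label of $\nu$. Its color must be the
letter of $b$ if $\nu$ is the marked node of $U$, and $\oplus$ otherwise.\\
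$\bullet$ The variable introduced by the marked binder of $L$ receives the letter
of $b$. Any other variable bound at a son of $\nu$ receives $\oplus$ if its type
is absent from the state of $\nu$ and it is the first of this type in its list.
Otherwise it receives $\ominus$.\\
$\bullet$ A labeled son $\nu'$ receives the mode $(b,\nu')$. The hole receives
any mode $(b',\nu')$ where $b'$ may follow $b$ and $\nu'$ is the root of the
piece of $b'$. This root is labeled, because the segments are nontrivial.\\
In an initial pair, the mode is at the root of a block with piece $P$. The first
variable of each type receives $\oplus$ and the others receive $\ominus$.

An accepting run on an inhabitant decomposes its skeleton as $P L^N M U^r F$ and
gives an accepting run of the word automaton on the letters of the blocks. Each
copy of a piece starts in the state given by proposition \ref{pieces}. So the
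variables colored $\oplus$ are exactly the principal ones. The variables colored
in $\Sigma$ are exactly $z_1, \ldots, z_N$, and we let $c(i)$ be the color of
$z_i$. The conditions on heads then say that the inhabitant is some
$t(N,j_1 \ldots j_r)$, and that the letter of the $i$-th block with piece $U$ is
$c(j_i)$. So the word read is the one in the statement.

Conversely, from $t(N,w)$, a map $c$ and an accepting run on this word, we get a
sequence of blocks, and hence an accepting run on $t(N,w)$.
\end{Prop}

\subsection{Undecidability}

We use the following result \cite[Lemma 3.3]{DudReh}, which refines one of
Urzyczyn \cite{Urzyczyn}. Given a finite alphabet containing $0$ and $1$ and a
finite set of rewrite rules $ab \Rightarrow cd$, where $a,b,c,d$ are letters, it
is undecidable whether $0^n$ rewrites to $1^n$ for some $n > 0$.

The idea of addressing the positions of a word by bound variables, and of
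checking each position separately, comes from these works; see also
\cite{Loader,Dudenhefner}. There, the type is chosen to suit the encoding. Here
the type is imposed, and the only freedom left in $t(N,w)$ is the choice of
variables. So the variable has to name the rule as well as the position.

\begin{Lem} \label{undec}
If $T$ is wide, then the definability problem at $T$ is undecidable, even for
models in which all the atoms are interpreted by the same set.

{\bd Proof} Let the rules be $a_h b_h \Rightarrow c_h d_h$ for
$1 \leq h \leq m$. We may assume $m \geq 1$. Only $n \geq 2$ matters, since no
rule applies to a word of length one. For $N = (n-1)m$ and $1 \leq p \leq n-1$,
we read the integer $(p-1)m+h$ as the instruction ``apply rule $h$ at positions
$p$ and $p+1$''. So a word $w$ over $\{1,\ldots,N\}$ is a sequence of
instructions.

Let $\Sigma = \{1,\ldots,m\} \times \{{\sf l},{\sf r},{\sf o}\}$. For
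$1 \leq i \leq n$, let $\chi_i$ give to the instruction $(p-1)m+h$ the color
$(h,{\sf l})$ if $p = i$, the color $(h,{\sf r})$ if $p = i-1$, and the color
$(h,{\sf o})$ otherwise. Write $\theta_d$ for the word $(1,d) \ldots (m,d)$, and
consider the regular language
$$W = \theta_{\sf l} \theta_{\sf o}^* \;\cup\;
\theta_{\sf o}^* \theta_{\sf r} \theta_{\sf l} \theta_{\sf o}^* \;\cup\;
\theta_{\sf o}^* \theta_{\sf r}$$
Its words have the lengths $N = (n-1)m$ with $n \geq 2$. Those of length $N$ are
exactly the words $\chi_i(1) \ldots \chi_i(N)$ for $1 \leq i \leq n$.

Let the colors act as partial maps on the letters of the rewrite system. The
color $(h,{\sf l})$ is defined only on $a_h$ and sends it to $c_h$. The color
$(h,{\sf r})$ is defined only on $b_h$ and sends it to $d_h$. The color
$(h,{\sf o})$ is the identity. Let $K$ be the regular language of the words over
$\Sigma$ that send $0$ to $1$.

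By induction on $w$, the instructions of $w$ can be executed from $0^n$ if and
only if, for every $i$, the action of $\chi_i(w)$ is defined on $0$. In this case
it yields the $i$-th letter of the result. So $w$ rewrites $0^n$ to $1^n$ if and
only if $\chi_i(w) \in K$ for all $i$.

Let ${\cal A}_1$ and ${\cal A}_2$ be the automata given by proposition
\ref{regular} for the languages $W \# \Sigma^*$ and
$W \# (\Sigma^* \setminus K)$. They accept only terms of the form $t(N,w)$. By
proposition \ref{inj}, ${\cal A}_1$ accepts $t(N,w)$ if and only if $N = (n-1)m$
for some $n \geq 2$. In this case ${\cal A}_2$ accepts it if and only if
$\chi_i(w) \not\in K$ for some $i$. Thus $0^n$ rewrites to $1^n$ for some $n$ if
and only if some inhabitant is accepted by ${\cal A}_1$ and not by ${\cal A}_2$.

By proposition \ref{model}, this holds if and only if some element of the
computable finite set $X_1 \setminus X_2$ is definable. An algorithm for
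definability at $T$ would therefore solve the rewriting problem.
\end{Lem}

\section{A Decision Procedure}

\subsection{The Classification}

\begin{Thm} \label{main}
For a simple type $T$ of size $n$ with $k$ distinct atoms, the following
conditions are equivalent.

(1) $T$ is narrow.

(2) Every inhabitant of $T$ has width at most $n^{k+1}$.

(3) The inhabitants of $T$ have bounded width.

(4) $T$ is finitely generated.

(5) The definability problem at $T$ is decidable.

(6) The number of inhabitants of $T$ of size at most $m$ is $2^{O(m)}$.

{\bd Proof} By lemma \ref{key}, (1) implies (2), which implies (3). By
proposition \ref{gen}, (3) implies (4) and (6). By proposition \ref{dec}, (4)
implies (5). By lemma \ref{undec}, (5) implies (1), and by proposition
\ref{count}, (6) implies (1).
\end{Thm}

\beginex{Remark} A regular language of type $T$, in the sense of \cite{Salvati},
is the set of the inhabitants whose denotation lies in a given subset of $D_T$,
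in a given finite model. So emptiness of regular languages is decidable at $T$ if
and only if $T$ is narrow.
\endex

\subsection{Searching for a Double Loop}

Fix a finite set ${\cal T}$ of atoms. We describe the search for a double loop by
rules that depend only on ${\cal T}$. Variables are colored white or red. The red
ones will be those bound between $\alpha_1$ and $\alpha_2$.

\begin{Def} (Demands)

The {\em demands} are {\sf any}, {\sf hit}, {\sf wait}, {\sf start} and, for each
$a \in {\cal T}$, ${\sf find}_a$, ${\sf use}_a$ and ${\sf bind}_a$. The color
$\col(q)$ of a demand is red if $q$ is some ${\sf bind}_a$, and white otherwise.

For a demand $q$, an atom $c$ and a color $\gamma$, the sets of demands
{\em allowed for} $(q,c,\gamma)$ are given by the table
\begin{center}
\begin{tabular}{l|l}
$q$ & allowed sets \\ \hline
${\sf any}$ & $\emptyset$ \\
${\sf hit}$ & $\{{\sf hit}\}$; also $\emptyset$ if $\gamma$ is red \\
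${\sf find}_b$ & $\{{\sf find}_b\}$; also $\emptyset$ if $c = b$ \\
${\sf use}_b$ & $\{{\sf use}_b\}$, $\{{\sf find}_b,{\sf hit}\}$;
  also $\{{\sf find}_b\}$ if $\gamma$ is red \\
${\sf wait}$ & $\{{\sf wait}\}$, and the sets allowed for
  $({\sf use}_c,c,\gamma)$ \\
${\sf bind}_a$ & $\{{\sf bind}_a\}$; also, if $c = a$, the sets allowed for
  $({\sf wait},c,\gamma)$ \\
${\sf start}$ & $\{{\sf start}\}$, $\{{\sf bind}_c\}$
\end{tabular}
\end{center}
A {\em distribution} of such a set $\Theta$ is a list $q_1, \ldots, q_p$ in which
each member of $\Theta$ occurs exactly once and all the other entries are
{\sf any}.

Given a coloring of the variables in scope, a node of type $c$, with a head of
color $\gamma$ and with $p$ sons, {\em meets} $q$ if there is a distribution
$q_1, \ldots, q_p$ of a set allowed for $(q,c,\gamma)$ such that, for each $i$,
the $i$-th son meets $q_i$ when the variables bound at it receive the color
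$\col(q_i)$.
\end{Def}

\begin{Prop} \label{demands}
Let $T$ be a type over ${\cal T}$. An inhabitant of $T$ contains a double loop if
and only if its root meets {\sf start} when the variables bound at the root are
white.

{\bd Proof} We go through the table from top to bottom. For each line, an
induction on the node $\alpha$ gives the condition under which $\alpha$ meets the
demand. The variables bound below $\alpha$ are white unless we say otherwise.\\
$\bullet$ Every node meets {\sf any}.\\
$\bullet$ It meets {\sf hit} when some node $\rho \geq \alpha$ has a red head.\\
$\bullet$ It meets ${\sf find}_b$ when some node $\beta \geq \alpha$ has type
$b$.\\
$\bullet$ It meets ${\sf use}_b$ when there are a node $\alpha_4 > \alpha$ of
type $b$ and a node $\rho \geq \alpha$ with a red head and
$\alpha_4 \not\leq \rho$. Here the demand is passed down to the last node common
to the paths of $\rho$ and $\alpha_4$. At this node we use $\{{\sf find}_b\}$ if
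it is $\rho$, and $\{{\sf find}_b,{\sf hit}\}$ otherwise.\\
$\bullet$ It meets {\sf wait} when some node $\alpha_3 \geq \alpha$, of some type
$b$, meets ${\sf use}_b$.\\
$\bullet$ It meets ${\sf bind}_a$ when some node $\alpha_2 \geq \alpha$ of type
$a$ meets {\sf wait}, the variables bound at the nodes $\beta$ with
$\alpha < \beta \leq \alpha_2$ being red.\\
$\bullet$ It meets {\sf start} when some node $\alpha_1 \geq \alpha$, of some
type $a$, has a son that meets ${\sf bind}_a$, the variables bound at this son
being red.\\
Combining the last four conditions at the root, the red variables are those bound
at a node $\beta$ with $\alpha_1 < \beta \leq \alpha_2$, and we obtain the
definition of a double loop.
\end{Prop}

Let $\Lambda$ be a set of pairs $(C,\gamma)$ of a type and a color. We write
$\Lambda \Vdash (a,q)$ if some body of type $a$, whose free variables have types
and colors in $\Lambda$, meets $q$. By induction on bodies, $\Vdash$ is the least
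relation closed under the rule
$$\frac{\Lambda \cup (\Arg(C_i) \times \{\col(q_i)\}) \Vdash (\tg(C_i),q_i)
\quad \mbox{for $1 \leq i \leq p$}}{\Lambda \Vdash (a,q)} \eqno(*)$$
where $(C_1 \ra \cdots \ra C_p \ra a,\gamma) \in \Lambda$ and $q_1, \ldots, q_p$
is a distribution of a set allowed for $(q,a,\gamma)$. By proposition
\ref{demands}, $T$ is wide if and only if
$\Arg(T) \times \{\mbox{white}\} \Vdash (\tg(T),{\sf start})$.

\begin{Thm}
Deciding whether a simple type is finitely generated is PSPACE-complete. So is
deciding whether its definability problem is decidable.

{\bd Proof} By theorem \ref{main}, both problems amount to deciding narrowness.

Let $T$ have size $n$ and $k$ atoms. We search for a derivation by the rule
$(*)$. In a smallest derivation no judgment is repeated along a branch. Along a
branch the set $\Lambda$ can only grow, and it has at most $2n$ members. So the
branch has length at most $(2n+1)\,k\,(3k+4)$. Each judgment is the conclusion of
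polynomially many instances of $(*)$, since an allowed set has at most two
members. A depth first search thus runs in polynomial space.

For hardness we use Statman's theorem that inhabitation of simple types is
PSPACE-complete \cite{Statman}. Given a type $S$, let $a$ be an atom that does
not occur in $S$, and let
$$T = ((a \ra a) \ra a) \ra (S \ra a \ra a \ra a) \ra a$$
If $v$ is an inhabitant of $S$, then
$\lambda l\, g . (l~\lambda z . (g~v~z~z))$ contains a double loop, as in
example 1. So $T$ is wide.

Suppose that $S$ has no inhabitant, and that $g$ is the head of some node of an
inhabitant $\lambda l\, g . t$ of $T$. Take such a node nearest to the root. All
the variables in scope there have target $a$. The first argument of $g$ is a long
normal term of type $S$. By induction along its paths, each of its nodes has for
type an atom of $S$, and so has a head bound inside this argument. The argument
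is therefore closed, which is impossible. So $g$ is never a head, and every
inhabitant is a single path in which all the heads are $l$, except at the leaf.
Such a term has no double loop, and $T$ is narrow.

Since PSPACE is closed under complement, narrowness is PSPACE-hard.
\end{Thm}

\subsection{A Fixed Set of Atoms}

The hardness proof uses an unbounded number of atoms. When ${\cal T}$ is fixed,
we can use Diego's theorem \cite{Diego}: over a finite set of propositional
variables, there are only finitely many implicational formulas up to
intuitionistic equivalence. The same holds for the formulas built with $\ra$,
$\wedge$ and $\top$, since each of them is equivalent to a conjunction of
implicational formulas.

\begin{Thm}
For every finite set ${\cal T}$ of atoms, one can compute a finite bottom-up tree
automaton that accepts exactly the finitely generated types over ${\cal T}$. In
particular these types are recognized in linear time.

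{\bd Proof} Take a propositional variable $\pi_{a,q}$ for each atom
$a \in {\cal T}$ and each demand $q$. Let $\Theta$ range over the subsets of the
allowed sets. We define formulas $G(C,q)$, $V(C,\Theta,q)$ and $H(C,\gamma)$ by
induction on the type $C$:
\begin{eqnarray*}
G(a,q) & = & \pi_{a,q} \\
G(C \ra C',q) & = & H(C,\col(q)) \ra G(C',q) \\
V(a,\Theta,q) & = & \pi_{a,q} \mbox{ if $\Theta = \emptyset$, and }
  \top \mbox{ otherwise} \\
V(C \ra C',\Theta,q) & = & (G(C,{\sf any}) \ra V(C',\Theta,q)) \\
 & & {} \wedge \bigwedge_{q' \in \Theta}
  (G(C,q') \ra V(C',\Theta \setminus \{q'\},q))
\end{eqnarray*}
The formula $H(C,\gamma)$ is the conjunction of the $V(C,\Theta,q)$, for all the
demands $q$ and all the sets $\Theta$ allowed for $(q,\tg(C),\gamma)$.

Let $C = C_1 \ra \cdots \ra C_p \ra a$. By induction on $p$, distributing $\ra$
over $\wedge$, the formula $V(C,\Theta,q)$ is equivalent to the conjunction of
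the formulas
$$G(C_1,q_1) \ra \cdots \ra G(C_p,q_p) \ra \pi_{a,q}$$
for all the distributions $q_1, \ldots, q_p$ of $\Theta$. So, by induction on
$C$, there are an implicational formula $G'(C,q)$ equivalent to $G(C,q)$ and a
finite set $H'(C,\gamma)$ of implicational formulas whose conjunction is
equivalent to $H(C,\gamma)$, of the following form.\\
$\bullet$ The target of $G'(C,q)$ is $\pi_{a,q}$, and its arguments are the
members of the sets $H'(C_i,\col(q))$.\\
$\bullet$ The members of $H'(C,\gamma)$ are the formulas
$G'(C_1,q_1) \ra \cdots \ra G'(C_p,q_p) \ra \pi_{a,q}$, where $q$ is a demand and
$q_1, \ldots, q_p$ a distribution of a set allowed for $(q,a,\gamma)$.

Consider a long normal proof of $\pi_{a,q}$ from the union of the sets
$H'(C,\gamma)$ for $(C,\gamma) \in \Lambda$. It chooses one of these hypotheses
with target $\pi_{a,q}$, and proves each of its arguments $G'(C_i,q_i)$. To do so
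it adds the sets $H'(C'',\col(q_i))$ for $C'' \in \Arg(C_i)$, and proves
$\pi_{\tg(C_i),q_i}$. This step is precisely an instance of $(*)$, and each
instance of $(*)$ gives such a step. So $\pi_{a,q}$ is provable from these
hypotheses if and only if $\Lambda \Vdash (a,q)$. Hence $T$ is wide if and only
if $G(T,{\sf start})$ is provable.

Call {\em profile} of $C$ its target together with the equivalence classes of all
the formulas $G(C,q)$ and $V(C,\Theta,q)$. By Diego's theorem there are finitely
many profiles. By the defining equations, the profile of $C \ra C'$ depends only
on those of $C$ and $C'$. The profile of $T$ tells whether $G(T,{\sf start})$ is
provable. So the profiles are the states of the required automaton.
Intuitionistic equivalence is decidable, so we compute them by closing the
profiles of the atoms under $\ra$.
\end{Thm}

\section*{Conclusion: Towards Richer Type Systems}

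The proof rests on two facts about simple types. The types met in an inhabitant
belong to a finite set, and a segment remains valid when more variables are in
scope. The first fact forces an atom to be repeated on a path, and the second
turns this repetition into a loop. The rest of the argument makes no use of the
order of the type, and this is why a single pattern accounts for all the types.

We do not treat richer systems, where one of these facts may fail. With
quantifiers, a path may create new atoms without end, so a long path need not
contain a loop. With linear types, a loop that binds variables cannot be repeated
independently of the part that consumes them. With sums, a term has several
normal forms related by permutations of case distinctions, and it is not clear
which width should be measured. In each case a classification seems to require a
pattern that records more than the atoms at the two ends of a segment.

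\end{document}
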